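\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ddiv}{\mathrm{div}_v}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal regularity for Maxwell boundary conditions]{A short proof of optimal regularity for kinetic Fokker-Planck equations with Maxwell boundary conditions}
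\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Weidner showed that solutions to linear kinetic Fokker-Planck equations with Maxwell boundary condition and accommodation coefficient $\alpha\in(0,1)$ are smooth away from the grazing set, and H\"older continuous of the optimal order $\frac3\pi\arccos(\frac\alpha2)-1$ up to it. We give a short proof of this theorem which takes only interior regularity theory for granted. A damped mirror extension and a projective change of variables remove the boundary, one explicit barrier produces the optimal exponent, and an energy estimate shows that the boundary flux is smooth. The proof also covers H\"older continuous and merely measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the boundary regularity of solutions to
\begin{equation}\label{eq:PDE}
\cL f:=\partial_tf+v\cdot\nabla_xf-\ddiv(A\nabla_vf)-B\cdot\nabla_vf=F\quad\text{in }(0,T)\times\Omega\times\R^n,
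\end{equation}
where $\Omega\subset\R^n$ is a bounded domain with outer unit normal $n_x$. The boundary $(0,T)\times\partial\Omega\times\R^n$ consists of the outgoing part $\gamma_+$, the incoming part $\gamma_-$, and the grazing set $\gamma_0$, on which $v\cdot n_x$ is positive, negative, and zero, respectively. Given $\alpha\in(0,1)$, the Maxwell condition reads
\begin{equation}\label{eq:bdry}
f=\alpha\cR f+(1-\alpha)\cM\rho_f\quad\text{on }\gamma_-,\qquad \rho_f(t,x)=\int_{\R^n}f(t,x,w)(w\cdot n_x)_+\,dw,
\end{equation}
where $\cR f(t,x,v)=f(t,x,v-2(v\cdot n_x)n_x)$ and $\cM$ is a given function on $\gamma_-$. Thus a fraction $\alpha$ of the particles is reflected specularly, and the others are re-emitted with the profile $\cM$.\footnote{We use the outgoing flux, as in \cite[Section 7]{KW26b}. Under the usual normalization $\int\cM\,(v\cdot n_x)_-\,dv=1$, which we do not need, the incoming and outgoing fluxes agree.}

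For $\alpha\in\{0,1\}$, H\"older continuity up to the boundary goes back to \cite{GHJO20,DGY22,Sil22,Zhu24}, and the optimal exponents were found in \cite{RW25,KW26a}. The range $\alpha\in(0,1)$ was settled by Kim and Weidner \cite{KW26b}. Their proof builds on the boundary theory of those papers. It adds a transfer of regularity in the half-space, a De Giorgi iteration at the boundary, a boundary Harnack principle, a Liouville theorem, a blow-up argument, and a bootstrap for $\rho_f$ in H\"older spaces. The purpose of this article is to prove their theorem directly from interior estimates.

\subsection{Main results}

We write $\jv=1+|v|$ and assume throughout that $A$ is symmetric and
\[
\Lambda^{-1}I\le A\le\Lambda I,\qquad |B|\le\Lambda\jv^N .
\]
We also assume that $f$, $F$, and $\cM$ have fast decay, in the sense that for every $q$ the function $\jv^q\cM$ is bounded and
\[
K_q:=\|\jv^qf\|_{L^\infty((0,T)\times\Omega;L^1(\R^n))}+\|\jv^qF\|_{L^\infty((0,T)\times\Omega\times\R^n)}<\infty .
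\]
All H\"older spaces are kinetic ones (see Section \ref{sec:prelim}). We set
\[
\lambda=\lambda_\alpha=\tfrac3\pi\arccos\left(\tfrac\alpha2\right)-1\in(0,\tfrac12).
\]

\begin{theorem}[{\cite[Theorem 1.1]{KW26b}}]\label{thm:main}
Let $\Omega$ be smooth, and let $A,B,F,\cM$ be smooth, each derivative having at most polynomial growth in $v$. Let $f$ be a weak solution to \eqref{eq:PDE}--\eqref{eq:bdry} and let $[t_0,t_1]\subset(0,T)$. Then:
\begin{itemize}
\item[(i)] $f\in C^\infty\big(([t_0,t_1]\times\overline\Omega\times\R^n)\setminus\gamma_0\big)$.
\item[(ii)] $f\in C^{\lambda}([t_0,t_1]\times\overline\Omega\times\R^n)$, and
\begin{equation}\label{eq:main}
\|f\|_{C^{\lambda}([t_0,t_1]\times\overline\Omega\times\R^n)}\le cK_q ,
\end{equation}
where $c$ and $q$ depend only on $n,\alpha,A,B,\cM,\Omega$, and the time interval.
\end{itemize}
\end{theorem}

The hypotheses at large velocities are no stronger than those in the detailed formulation \cite[Theorem 7.1]{KW26b}. The exponent is optimal by \cite[Example 7.4]{KW26b}. The number $\lambda_\alpha/2$ is known in physics as the persistence exponent of a randomly accelerated particle at a partially absorbing wall \cite{Bur16,DGL01}.

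Our proof of (ii) needs little regularity, and it also yields the rough versions \cite[Theorems 7.5 and 1.2]{KW26b}. Below, $C^\beta_q$ is the H\"older space with weight $\jv^q$.

\begin{theorem}\label{thm:rough}
Let $\Omega$ be of class $C^2$, let $\eps\in(0,\frac1{10}]$, and let $f$ be a weak solution to \eqref{eq:PDE}--\eqref{eq:bdry}.
\begin{itemize}
\item[(a)] If $A\in C^\eps_{-N}$ and $\cM\in C^{\lambda+\eps}_q$ for all $q$, then \eqref{eq:main} holds.
\item[(b)] If $A$ is measurable and $\cM\in C^\eps_q$ for all $q$, then \eqref{eq:main} holds with $\lambda$ replaced by some $\beta=\beta(n,\Lambda,\Omega,\alpha,\eps)>0$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main}(ii) is a special case of (a): a function with fast decay and polynomially bounded derivatives belongs to every $C^{\lambda+\eps}_q$ by interpolation. We do not treat the super-elastic reflection laws that are also studied in \cite{KW26b}.

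\subsection{Strategy of the proof}

As in \cite{KW26b}, we flatten the boundary and regard $g=\cM\rho_f$ as a datum whose regularity is to be established separately. There are four steps.

\subsubsection{Local boundedness}
Specular reflection is usually handled by mirror extension \cite{GHJO20,DGY22}, and in-flow conditions by extending a truncation by zero \cite{Sil22,Zhu24}. For $\alpha\in(0,1)$ the mirror image does not match at the boundary. However, for $(f-k)_+$ the mismatch \emph{has the right sign}, even if the mirror image is multiplied by $\alpha$. The extension is therefore a subsolution, and the interior De Giorgi theory applies to it. This gives boundedness, a maximum principle, and decay of oscillation. A damped mirror image appears in \cite[Lemma 5.5]{KW26b} for one-dimensional solutions away from $\gamma_0$. Bounds in $L^\infty$ under Maxwell conditions were also obtained, for constant diffusion and by other means, in \cite{CM24}.

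\subsubsection{Non-grazing points}
It was observed in \cite{Sil22,Zhu25} that $\gamma_-$ behaves like an initial time and $\gamma_+$ like the interior. We turn this into an exact reduction by using the classical projective invariance of free transport. No boundary Schauder theory is then needed.

\subsubsection{The optimal exponent}
The exponent comes from the homogeneous one-dimensional solution $\phi$ of \cite[Lemma 5.1]{KW26b}, which belongs to a family studied in \cite{GJW99,HJV14}. We construct it from the Airy function. Such profiles served as barriers for absorbing walls in \cite{HJV14,Zhu25}. As pointed out in \cite{KW26a}, a plain perturbation argument loses the endpoint exponent. We avoid this by propagating a bound $|f|\le M\phi+E$ from one scale to the next, in the spirit of \cite{Caf89}. The coefficient $M$ changes only by a multiple of the error $E$, and the errors are summable. The barrier is $\phi$ plus a quadratic polynomial.

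\subsubsection{Smoothness of the flux}
As in \cite{KW26a,KW26b}, we take differences in the tangential variables. We estimate them in $L^2$ rather than in H\"older spaces. The commutators are then controlled by the energy, and the singularity of $\nabla_vf$ at $\gamma_0$ plays no role. The flux is absorbed by an asymmetric weight, a device related to those in \cite{Sil22,CM24}.

\subsection{Outline}
Section \ref{sec:prelim} fixes the setting and lists the interior estimates that we quote. Sections \ref{sec:bdd} and \ref{sec:away} contain the first two steps. Theorem \ref{thm:rough} is proved in Section \ref{sec:opt}, and Theorem \ref{thm:main}(i) in Section \ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelim}

In this section we reduce the problem to the half-space and recall the interior theory. We use the following notation.
\begin{itemize}
\item $z=(t,x,v)$, $x=(x',x_n)$, $v=(v',v_n)$, and $Y=\partial_t+v\cdot\nabla_x$.
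\item $z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v)$ and $S_rz=(r^2t,r^3x,rv)$.
\item $\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\}$ and $d(z_0,z)=\|z_0^{-1}\circ z\|$. The function $d$ satisfies the triangle inequality and $d(z,z_0)\le2d(z_0,z)$. It is equivalent to the kinetic distance of \cite{KW26b}.
\item $[u]_{C^\beta}=\sup|u(z)-u(\tilde z)|/d(z,\tilde z)^\beta$. We write $u\in C^\beta_q$ if $\jv^q|u(z)|$ and $\jv^q|u(z)-u(\tilde z)|/d(z,\tilde z)^\beta$ are bounded for $d(z,\tilde z)\le1$.
\item $U^+=U\cap\{x_n>0\}$, $\cQ_r(z_0)=\{d(z_0,\cdot)<r\}$, $\cQ^-_r(z_0)=\cQ_r(z_0)\cap\{t\le t_0\}$, and $\cH_r(z_0)=\cQ_r(z_0)^+$. We omit $z_0$ when it is the origin.
\item In the half-space, $\gamma_\mp=\{x_n=0,\ \pm v_n>0\}$. We put $\cR z=(t,x',-x_n,v',-v_n)$ and $\cR u=u\circ\cR$. The map $\cR$ commutes with $Y$ and preserves $d$.
\item $s(z)=\max\{|x_n|^{1/3},|v_n|\}$ measures the distance to $\gamma_0$.
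\end{itemize}
Equations and inequalities for a function $u$ are understood in the sense of distributions, with $u$ and $\nabla_vu$ locally square integrable. In $U^+$, ``locally'' means on $V^+$ for every $V\Subset U$. Suprema and oscillations are essential ones.

\subsection{Traces and weak solutions}

The following lemma is standard; we follow \cite[Section 4]{Sil22}.

\begin{lemma}\label{lem:trace}
Let $Yu=\ddiv G+H$ in $U^+$, with $u,\nabla_vu,G,H$ locally in $L^2$. Then $v_nu$ is continuous in $x_n\ge0$ with values in $L^2_{\rm loc}$, which defines the trace of $u$. If $\varphi\in C^2(\R)$ has bounded first and second derivatives, and $\psi$ is Lipschitz with compact support in $U$, then
\begin{equation}\label{eq:green}
-\int_{U^+}\varphi(u)Y\psi-\int_{\{x_n=0\}}\varphi(u)\psi v_n=\int_{U^+}\varphi'(u)\psi H-G\cdot\nabla_v\big(\varphi'(u)\psi\big).
\end{equation}
If $U=\R^{1+2n}$ and $u$ has bounded support in $(t,x)$, then
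\begin{equation}\label{eq:trace}
\sup_{a\ge0}\int_{\{x_n=a\}}|v_nu|^2\le c\int_{\{x_n>0\}}\jv\big(u^2+|\nabla_vu|^2+|G|^2+H^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Using cutoffs, we may assume that $u,G,H$ have compact support in $\{t>0\}$. Let $u_\delta(z)=\int\eta_\delta(\zeta)u(\zeta\circ z)\,d\zeta$, where $\eta_\delta$ is an approximate identity supported in $\{x_n>0,v_n>0\}$. Then $u_\delta$ is smooth up to $\{x_n=0\}$. This mollification commutes with $Y$ and $\nabla_v$, so $Yu_\delta=\ddiv G_\delta+H_\delta$, and $u_\delta,\nabla_vu_\delta,G_\delta,H_\delta$ converge in $L^2$. For smooth functions, \eqref{eq:green} is an integration by parts, and \eqref{eq:trace} follows by integrating $Y(v_nu^2)$ over $\{x_n>a\}$. By \eqref{eq:trace}, the functions $v_nu_\delta$ converge in $L^2$ uniformly in $x_n$. Hence we can pass to the limit in both formulas.
\end{proof}

Let $\xi\mapsto\Gamma(\xi)$ be a local parametrization of $\partial\Omega$, let $\nu(\xi)$ be the inner unit normal, and let $\eta$ be a mollifier on $\R^{n-1}$. Set
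\[
\Psi(y)=\Gamma(y')+y_n\int\nu(y'+y_n\xi)\eta(\xi)\,d\xi .
\]
Moving one derivative onto $\eta$ shows that $\Psi$ is $C^2$ if $\Omega$ is. It is smooth if $\Omega$ is. Moreover, $\Psi$ is a local diffeomorphism with $\partial_n\Psi=\nu$ on $\{y_n=0\}$. The substitution $(x,v)=(\Psi(y),D\Psi(y)w)$ therefore maps specular reflection to $w_n\mapsto-w_n$. It preserves the form of \eqref{eq:PDE}--\eqref{eq:bdry}, with the new data
\[
D\Psi^{-1}A\,D\Psi^{-T},\qquad D\Psi^{-1}\big(B+D^2\Psi(w,w)\big),\qquad|\det D\Psi|\,\cM
\]
(compare \cite{GHJO20,Sil22}). By Taylor's formula, the substitution and its inverse increase distances $d\le1$ by at most a factor $c\jv^2$. So all our hypotheses are preserved, with larger $\Lambda$ and $N$.

\begin{definition}
A \emph{weak solution} to \eqref{eq:PDE}--\eqref{eq:bdry} is a distributional solution to \eqref{eq:PDE} such that $f,\nabla_vf\in L^2_{\rm loc}((0,T)\times\overline\Omega\times\R^n)$, and whose trace, taken in the above charts, satisfies \eqref{eq:bdry} almost everywhere.
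\end{definition}

By \eqref{eq:green}, this includes the weak solutions of \cite{KW26b}. From now on we work in one chart, where
\begin{equation}\label{eq:flat}
\left\{
\begin{alignedat}{2}
\cL f&=F&&\quad\text{in }\cO^+\times\R^n,\\
f&=\alpha\cR f+(1-\alpha)g&&\quad\text{on }\gamma_-,
\end{alignedat}\right.
\qquad g=\cM\rho_f,\qquad\rho_f=\int f(t,x',0,v)(v_n)_-\,dv .
\end{equation}
Here $\cO\subset\R^{1+n}$ is a ball centered on $\{x_n=0\}$, or a ball in $\{x_n>0\}$ for an interior chart. All estimates are claimed for $(t,x)$ in compact subsets of $\cO$. Two conventions take care of large velocities.
\begin{itemize}
\item $\cE(v)$ denotes any quantity which, for every $m$, is at most $cK_q\jv^{-m}$ for some $c$ and $q$ independent of $f$ and $F$. It absorbs powers of $\jv$.
\item $r_*(v)=c_*\jv^{-1-N/\eps}$, with $c_*$ small. If $R\le r_*(v_0)$, then $\cQ_R(z_0)$ has small diameter in $(t,x)$. Moreover, in the variables $z_0\circ S_Rz$ we have $|B|\le1$, and $[A]_{C^\eps}\le1$ in case (a) of Theorem \ref{thm:rough}.
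\end{itemize}

\subsection{Interior estimates}

The next proposition contains all the regularity theory that we quote.

\begin{proposition}\label{prop:int}
Let $|B|\le\Lambda$, and let $G,H$ be bounded in $\cQ_1^-$. The following hold in $\cQ^-_1$, with $c,p,\beta_0>0$ depending only on $n$ and $\Lambda$.
\begin{itemize}
\item[(1)] If $u\ge0$ and $\cL u\le\ddiv G+H$, then $\sup_{\cQ^-_{1/2}}u\le c(\|u\|_{L^1}+\|G\|_{L^\infty}+\|H\|_{L^\infty})$.
\item[(2)] If $u\ge0$ is bounded and $\cL u\ge H$, then
\[
\|u\|_{L^p(\cQ^-_{1/40}(-19/3200,0,0))}\le c\big(\inf\nolimits_{\cQ^-_{1/40}}u+\|H\|_{L^\infty}\big).
\]
\item[(3)] If $\cL u=H$, then $[u]_{C^{\beta_0}(\cQ^-_{1/2})}\le c(\|u\|_{L^\infty}+\|H\|_{L^\infty})$.
\item[(4)] If $\cL u=H$ with smooth $A,B,H$, then $u$ is smooth in the interior. Each derivative of $u$ is bounded in $\cQ^-_{1/4}$ in terms of $\|u\|_{L^\infty}$ and finitely many derivatives of $A,B,H$.
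\end{itemize}
\end{proposition}

\begin{proof}
For $G=0$, (1)--(3) are Proposition 12 and Theorems 5 and 7 in \cite{GM22}; see also \cite{PP04,GIMV19}. Subsolutions are required there to lie in $L^\infty_tL^2_{x,v}$ and to remain subsolutions under convex nondecreasing functions. For ours, both properties follow locally by mollifying as in Lemma \ref{lem:trace}. Statement (4) is H\"ormander's theorem \cite{Hor67} together with the Schauder estimates \cite[Theorem 1.1]{Loh23}.

To include $G$ in (1), we use the familiar device of adding a variable. By homogeneity, assume that the sum of the three norms is $1$. Then $\tilde u=u+v_{n+1}+1\ge0$ satisfies $\tilde\cL\tilde u\le H$ in dimension $n+1$, for the drift $(B,0)$ and the uniformly elliptic matrix $\left(\begin{smallmatrix}A&G\\G^T&2\Lambda\end{smallmatrix}\right)$. Hence $\tilde u\le c$ in $\cQ^-_{1/2}$.
\end{proof}

We need the following well-known improvement of (3).

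\begin{lemma}\label{lem:int}
If $[A]_{C^\eps}\le\Lambda$, then (3) holds with $\beta_0=\frac9{10}$ and $c=c(n,\Lambda,\eps)$.
\end{lemma}

\begin{proof}
By (4), there is $\theta\in(0,\frac18)$ with the following property: if $A$ is constant, $B=H=0$, and $\osc_{\cQ^-_{1/2}}u\le1$, then $\osc_{\cQ^-_\theta}u\le\frac12\theta^{9/10}$. Consequently, there is $\eta>0$ such that $|A-A(0)|+|B|+|H|\le\eta$ and $\osc_{\cQ^-_1}u\le1$ imply $\osc_{\cQ^-_\theta}u\le\theta^{9/10}$. Otherwise, by (3) and Caccioppoli's inequality, a sequence of counterexamples would converge in $\cQ^-_{1/2}$, uniformly and weakly in $L^2_{t,x}H^1_v$, to a solution violating the first property. Now iterate at each point of $\cQ_{1/2}^-$, starting from a sufficiently small scale.
\end{proof}

In what follows, $\beta_0=\frac9{10}$ in case (a) of Theorem \ref{thm:rough}. In case (b), $\beta_0\le\frac9{10}$ is the exponent in (3), for $\Lambda$ enlarged by the fixed change of variables in Lemma \ref{lem:away}.

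\section{Local boundedness}\label{sec:bdd}

The main result of this section is the following bound.

\begin{proposition}\label{prop:bdd}
The solution of \eqref{eq:flat} satisfies $|f(z)|\le\cE(v)$.
\end{proposition}

It rests on an extension lemma, which we use again in the next two sections.

\begin{lemma}\label{lem:ext}
Let $\alpha\in[0,1)$ and let $U$ be open, with $\cR U=U$ if $\alpha>0$. Let $B$ be bounded, and suppose that
\[
\cL w=\ddiv G+H\quad\text{in }U^+,\qquad w\le\alpha\cR w\quad\text{on }\gamma_-\cap U,
\]
where $H$ is locally in $L^2$, $|G|\le\eta$, and $H\le h$ for some constants $\eta,h\ge0$. Then there is a function $\varphi$ with $(\xi-\eta)_+\le\varphi(\xi)\le\xi_+$ such that
\[
u=\begin{cases}\varphi(w)&\text{in }U\cap\{x_n>0\},\\ \alpha\,\varphi(\cR w)&\text{in }U\cap\{x_n<0\}\end{cases}
\]
satisfies $\tilde\cL u\le\ddiv\tilde G+h+\Lambda\eta$ in $U$. Here $|\tilde G|\le\eta$, $\tilde G$ vanishes where $u$ does, and the coefficients of $\tilde\cL$ obey the same bounds as $A$ and $B$.
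\end{lemma}

\begin{proof}
Let $\eta>0$. Choose $\varphi$ vanishing on $(-\infty,0]$ such that $\varphi''$ is the tent function of height $1/\eta$ over $[0,2\eta]$. Then $0\le\varphi'\le1$, and $\varphi$ has the stated bounds. By \eqref{eq:green}, the function $u_1=\varphi(w)1_{\{x_n>0\}}$ satisfies in $U$
\[
\cL u_1=\big[\ddiv(\varphi'(w)G)+\varphi'(w)H-\varphi''(w)(A\nabla_vw+G)\cdot\nabla_vw\big]1_{\{x_n>0\}}+v_n\varphi(w)\,\delta_{\{x_n=0\}} .
\]
The last two terms in the bracket add up to at most $h+\Lambda|G|^2/(4\eta)\le h+\Lambda\eta$. The function $\cR u_1$ satisfies the reflected identity, with reflected coefficients. Hence $u=u_1+\alpha\cR u_1$ satisfies the claimed inequality, up to the term
\[
v_n\big[\varphi(w)-\alpha\varphi(\cR w)\big]\delta_{\{x_n=0\}} .
\]
This term is nonpositive. Indeed, for $v_n>0$, convexity gives $\varphi(w)\le\varphi(\alpha\cR w)\le\alpha\varphi(\cR w)$. For $v_n<0$, the same inequality at the reflected point gives $\alpha\varphi(\cR w)\le\alpha^2\varphi(w)\le\varphi(w)$.

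If $\eta=0$, we pass to the limit and obtain $\varphi(\xi)=\xi_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bdd}]
By Lemma \ref{lem:trace} and Fatou's lemma, $|\rho_f|\le cK_1$. Therefore $|g|\le\cE(v)$. Given $z_0$, let $R=r_*(v_0)$, $U=\cQ_R(z_0)\cup\cQ_R(\cR z_0)$, and $k=\sup_{\gamma_-\cap U}|g|$. The functions $w=\pm f-k$ satisfy $w\le\alpha\cR w$ on $\gamma_-\cap U$. By Lemma \ref{lem:ext} with $\eta=0$ and Proposition \ref{prop:int}(1),
\[
\sup_{\cQ^-_{R/2}(z_0)^+}|f|\le k+cR^{-4n-2}\|f\|_{L^1(U^+)}+c\|F\|_{L^\infty(U^+)}\le\cE(v_0).\qedhere
\]
\end{proof}

A second consequence of Lemma \ref{lem:ext} is a maximum principle.

\begin{lemma}\label{lem:max}
Let $|B|\le1$, and let $w$ be as in Lemma \ref{lem:ext} with $U=\cQ_1$ and $h=\eta$. If $w\le0$ in $\cH_1\setminus\cH_{1/2}$, then $w\le c(n,\Lambda)\eta$ in $\cH_1$.
\end{lemma}

\begin{proof}
The extension $u$ vanishes outside $\cQ_{1/2}$, so it is a subsolution in $\R^{1+2n}$. By Proposition \ref{prop:int}(1), the function $m(\tau)=\sup_{\{t\le\tau\}}u$ is bounded and satisfies
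\[
m(\tau)\le c\|u\|_{L^1(\{t\le\tau\})}+c\eta\le c\int_{-1}^\tau m+c\eta\qquad(|\tau|\le1).
\]
Gronwall's lemma gives $u\le c\eta$, and $w\le u+\eta$ in $\cH_1$.
\end{proof}

\section{H\"older regularity away from the grazing set}\label{sec:away}

In this section we prove a H\"older estimate in cylinders that avoid $\gamma_0$, and deduce that $g$ is H\"older continuous. Throughout,
\begin{equation}\label{eq:R}
0<\beta\le\beta_0,\qquad z_0\in\R^{1+2n},\qquad 0<R\le\min\{s(z_0)/4,\,r_*(v_0)\},
\end{equation}
and $c_0>0$ is a small absolute constant.

\begin{proposition}\label{prop:away}
Let $U=\cQ_R(z_0)\cup\cQ_R(\cR z_0)$. If $\cL f=F$ in $U^+$ and $f=\alpha\cR f+(1-\alpha)g$ on $\gamma_-\cap U$, then
\[
R^\beta[f]_{C^\beta(\cH_{c_0^2R}(z_0))}\le c\big(\|f\|_{L^\infty(U^+)}+R^2\|F\|_{L^\infty(U^+)}+R^\beta[g]_{C^\beta(\gamma_-\cap\cQ_R(z_0))}\big).
\]
\end{proposition}

We first prove a version in which no boundary condition is imposed.

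\begin{lemma}\label{lem:away}
If $\cL f=F$ in $\cH_R(z_0)$, then
\[
R^\beta[f]_{C^\beta(\cH_{c_0R}(z_0))}\le c\big(\|f\|_{L^\infty(\cH_R(z_0))}+R^2\|F\|_{L^\infty(\cH_R(z_0))}+R^\beta[f]_{C^\beta(\gamma_-\cap\cQ_R(z_0))}\big).
\]
The last term is absent if $v_{0,n}\le0$.
\end{lemma}

\begin{proof}
We may assume that the sum on the right is $1$. If $s(z_0)=|x_{0,n}|^{1/3}$, then $|x_n-x_{0,n}|<R^3+R^2|v_{0,n}|<|x_{0,n}|$ in $\cQ_R(z_0)$, and the claim is an interior estimate. So let $s(z_0)=|v_{0,n}|$.

\emph{Step 1: Change of variables.} In the variables $z_0\circ S_Rz$, the half-space becomes $\{\pm(t+\kappa x_n-\tau)>0\}$. Here $\pm$ is the sign of $v_{0,n}$, $\tau\in\R$, and $\kappa=R/v_{0,n}\in[-\frac14,\frac14]$. Define
\[
P_\kappa(t,x,v)=\Big(t+\kappa x_n,\ x,\ \frac v{1+\kappa v_n}\Big).
\]
Then $P_\kappa^{-1}=P_{-\kappa}$, $P_\kappa(\cQ_1)\supset\cQ_{1/2}$, and
\[
Y(u\circ P_\kappa)=(1+\kappa v_n)\,(Yu)\circ P_\kappa .
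\]
The map $P_\kappa$ changes $d$ by a bounded factor on $\cQ_1$. Indeed, let two points differ by $\Delta t$ and $\Delta x=v\Delta t+\xi$, and let $w=v/(1+\kappa v_n)$. Then their images differ by $\Delta\hat t=(1+\kappa v_n)\Delta t+\kappa\xi_n$ and $\Delta x=w\Delta\hat t+\xi-\kappa\xi_nw$.

Thus $u=f\circ P_\kappa^{-1}$ solves an equation of the same form. Its matrix is $JAJ^T/(1+\kappa v_n)$ with $J=D_vw$. Its drift is bounded, because only $J$ and $1+\kappa v_n$ are differentiated. All bounds are uniform in $\kappa$, and the new domain contains
\[
\cQ_{1/2}\cap\{t<\tau\}\quad\text{if }v_{0,n}<0,\qquad\qquad\cQ_{1/2}\cap\{t>\tau\}\quad\text{if }v_{0,n}>0 .
\]
It suffices to show $|u(z)-u(\tilde z)|\le c\,d(z,\tilde z)^\beta$ for points of this domain with $z\in\cQ_{1/16}$, $\tilde t\le t$, and $d(z,\tilde z)<\frac1{32}$. If $v_{0,n}<0$, then $\cQ^-_{1/4}(z)$ lies in the domain, and this is the interior estimate.

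\emph{Step 2: Decay at the initial time.} Let $v_{0,n}>0$ and $z_1\in\cQ_{1/4}\cap\{t=\tau\}$. Let $u(z_1)$ be the value of the trace, and for $r\le\frac14$ set
\[
m(r)=\sup_{\cQ_r(z_1)\cap\{t>\tau\}}|u-u(z_1)| .
\]
By Lemma \ref{lem:ext} with $\alpha=\eta=0$, applied before the change of variables, the functions $(\pm(u-u(z_1))-cr^\beta)_+1_{\{t>\tau\}}$ are subsolutions in $\cQ_r(z_1)$ with bounded source. Let $\theta\le\frac18$ and $z_2=z_1\circ(\theta^2r^2,0,0)$. These functions are supported in a fraction $4\theta^2$ of $\cQ^-_{r/2}(z_2)$, and $\cQ_{\theta r}(z_1)\subset\cQ^-_{r/4}(z_2)$. So Proposition \ref{prop:int}(1) gives
\[
m(\theta r)\le c\theta^2m(r)+cr^\beta .
\]
Fixing $\theta$ with $c\theta^2\le\theta/2$ and iterating, we get $m(r)\le cr^\beta$.

\emph{Step 3: Conclusion.} Write $t-\tau=\delta^2$. If $\delta\ge\frac1{16}$, we use the interior estimate in $\cQ^-_{1/16}(z)$. Otherwise, let $z_1=z\circ(-\delta^2,0,0)$, so that $\cQ_r(z)\subset\cQ_{r+\delta}(z_1)$. If $d(z,\tilde z)\ge\delta/2$, the claim follows from Step 2. If $d(z,\tilde z)<\delta/2$, it follows from the interior estimate in $\cQ_\delta^-(z)$, where $|u-u(z_1)|\le c\delta^\beta$.
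\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:away}]
Only the case $v_{0,n}>0$ needs an argument. Lemma \ref{lem:away} at $\cR z_0$ bounds the $C^\beta$ seminorm of $f$ on $\gamma_+\cap\cQ_{c_0R}(\cR z_0)$. By the boundary condition, this bounds the seminorm of $f$ on $\gamma_-\cap\cQ_{c_0R}(z_0)$. Now apply Lemma \ref{lem:away} at $z_0$ with radius $c_0R$.
\end{proof}

Set $\mu=\lambda+\eps$ in case (a), and $\mu=\min\{\eps,\frac23\beta_0\}$ in case (b). In both cases $\mu\le\frac23\beta_0$. The following argument is a simple form of those in \cite{Zhu24,KW26a}.

\begin{lemma}\label{lem:flux}
In \eqref{eq:flat}, $|g(z)-g(\tilde z)|\le\cE(v)\,d(z,\tilde z)^\mu$ whenever $z,\tilde z\in\gamma_-$ and $d(z,\tilde z)\le1$.
\end{lemma}

\begin{proof}
Let $z\in\gamma_+$, and let $z+h$ be its translate by $h$ in the variables $(t,x')$, where $|h|\le1$. Then $d(z,z+h)\le c(\jv|h|)^{1/3}$. Let $R=\min\{|v_n|/4,r_*(v)\}$. We use Lemma \ref{lem:away} if $z+h\in\cQ_{c_0R}(z)$, and Proposition \ref{prop:bdd} otherwise. In both cases,
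\[
|f(z+h)-f(z)|\le\cE(v)\big(1+|v_n|^{-1}\big)|h|^{\beta_0/3}.
\]
Integrating against $(v_n)_-\,dv$ gives $|\rho_f(\cdot+h)-\rho_f|\le cK_q|h|^{\beta_0/3}$. If $d(z,\tilde z)\le1$, then $|(t,x)-(\tilde t,\tilde x)|\le c\jv d(z,\tilde z)^2$. Since $\mu\le\frac23\beta_0$ and $\cM\in C^\mu_q$ for all $q$, the claim follows.
\end{proof}

\section{Optimal regularity}\label{sec:opt}

In this section we establish the decay of oscillation at grazing points and prove Theorem \ref{thm:rough}.

\begin{proposition}\label{prop:graz}
Let $|B|\le1$, $\cL f=F$ in $\cH_1$, and $f=\alpha\cR f+(1-\alpha)g$ on $\gamma_-\cap\cQ_1$. There is $\beta\in(0,\mu)$, depending only on $n,\Lambda,\alpha,\mu$, such that for all $r\le1$
\[
\osc_{\cH_r}f\le cr^\beta\big(\|f\|_{L^\infty(\cH_1)}+\|F\|_{L^\infty(\cH_1)}+[g]_{C^\mu(\gamma_-\cap\cQ_1)}\big).
\]
If $[A]_{C^\eps}\le1$ and $\mu=\lambda+\eps$, this holds with $\beta=\lambda$.
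\end{proposition}

\subsection{The one-dimensional solution}

We use the following facts on the Airy function \cite[Chapter 9]{DLMF}. It is entire and solves $\Ai''(y)=y\Ai(y)$. It is positive and decreasing on $[0,\infty)$, and bounded on $\R$ and in the sector $|\arg y|\le\pi/3$. On $\R$ we have $|\Ai'(y)|\le c(1+|y|)$. Finally, with $\omega=e^{i\pi/3}$,
\begin{equation}\label{eq:conn}
\Ai(-y)=\omega\Ai(\omega y)+\bar\omega\Ai(\bar\omega y).
\end{equation}

\begin{lemma}\label{lem:phi}
The function
\[
\phi(x,v)=\int_0^\infty\big(\Ai(0)-e^{-p^3x}\Ai(-pv)\big)\,p^{-1-\lambda}\,dp\qquad(x\ge0,\ v\in\R)
\]
is continuous, smooth for $x>0$, and satisfies $\phi(r^3x,rv)=r^\lambda\phi(x,v)$. Moreover:
\begin{itemize}
\item[(1)] $v\partial_x\phi=\partial_{vv}\phi$ for $x>0$, and $\phi(0,v)=\alpha\phi(0,-v)$ for $v>0$.
\item[(2)] $\phi$ is comparable to $\max\{x^{1/3},|v|\}^\lambda$.
\item[(3)] $|\phi(x+\delta^3,v)-\phi(x,v)|\le c\delta^\lambda$ and $|\partial_v\phi(x+\delta^3,v)|\le c\delta^{\lambda-2}$ for $|v|\le1$, $\delta\in(0,1]$.
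\end{itemize}
\end{lemma}

\begin{proof}
Continuity, homogeneity, smoothness, and the equation are read off from the integral. Differentiating it also gives $|\partial_x\phi|\le cx^{\lambda/3-1}$ and $|\partial_v\phi|\le c(x^{(\lambda-1)/3}+|v|x^{(\lambda-2)/3})$, hence (3).

Since $\omega+\bar\omega=1$, \eqref{eq:conn} yields
\[
\phi(0,1)=2\operatorname{Re}\Big[\omega\int_0^\infty\big(\Ai(0)-\Ai(\omega p)\big)p^{-1-\lambda}\,dp\Big].
\]
Substituting $y=\omega p$ and rotating the ray back to the positive axis, we see that the last integral equals $\omega^\lambda\phi(0,-1)$. Therefore
\[
\phi(0,1)=2\cos\big(\tfrac\pi3(1+\lambda)\big)\phi(0,-1)=\alpha\phi(0,-1),
\]
by the definition of $\lambda$. This proves (1).

For (2), it suffices by homogeneity to show that $\phi>0$ away from the origin. For $v\le0$ the integrand is positive, and for $x=0$ we use (1). The function $y(v)=\phi(1,v)$ is positive at $v=0$ and, since $y(v)=v^\lambda\phi(v^{-3},1)$, for large $v$. By Euler's identity it solves $3y''=v(\lambda y-vy')$. At a negative minimum in $(0,\infty)$ we would have $y''<0$. At a zero minimum we would have $y=y'=0$, and so $y\equiv0$. Hence $y>0$ on $[0,\infty)$.
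\end{proof}

\subsection{An improvement lemma}

Let $A_0$ be a constant matrix with $\Lambda^{-1}I\le A_0\le\Lambda I$. Put $\cL_0=Y-\ddiv(A_0\nabla_v\,\cdot)$ and $\phi_0(z)=\phi((A_0)_{nn}x_n,v_n)$, so that $\cL_0\phi_0=0$.

\begin{lemma}\label{lem:impr}
Let $f$ be as in Proposition \ref{prop:graz}, and let $|A-A_0|,|B|,|F|,|g|\le\delta^2$ for some $\delta\in(0,1]$. If $|f|\le M\phi_0+E$ in $\cH_1$ with $M,E\ge0$, then for every $\theta\le1$
\[
|f|\le(M+c_1E)\phi_0+c_1\theta^2E+c_1(1+M+E)\delta^\lambda\quad\text{in }\cH_\theta ,
\]
where $c_1=c_1(n,\Lambda,\alpha)\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: The barrier.} Let $\ell=t^2+|x'|^2+|v'|^2$ and
\[
W=a_1\big(\ell+a_2(v_n-v_n^2)+a_3\phi_0\big).
\]
In $\cH_1$ we have $\cL_0\ell\ge-c$ and $\cL_0(v_n-v_n^2)\ge2/\Lambda$. We fix $a_2$ so large that $\cL_0W\ge0$. By Lemma \ref{lem:phi}(2), $|v_n|\le c\phi_0$ in $\cH_1$, and $\ell+\phi_0$ is bounded below in $\cH_1\setminus\cH_{1/2}$. So we can fix $a_3$, and then $a_1$, such that
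\[
0\le W\le c(\ell+\phi_0)\quad\text{in }\cH_1,\qquad W\ge1\quad\text{in }\cH_1\setminus\cH_{1/2}.
\]
On $\gamma_-\cap\cQ_1$ we have $0<v_n<1$, and hence
\[
W-\alpha\cR W=a_1\big((1-\alpha)\ell+a_2v_n[1+\alpha-(1-\alpha)v_n]\big)\ge0 .
\]
Thus $\Phi=M\phi_0+EW$ satisfies $\cL_0\Phi\ge0$ in $\cH_1$, $\Phi\ge\alpha\cR\Phi$ on $\gamma_-\cap\cQ_1$, and $\Phi\ge|f|$ in $\cH_1\setminus\cH_{1/2}$.

\emph{Step 2: Comparison.} Let $\eta=(1+M+E)\delta^\lambda$ and $\Phi_\delta(t,x,v)=\Phi(t,x+\delta^3e_n,v)$. This function is smooth in $\overline{\cH_1}$, and $\cL_0\Phi_\delta=\cL_0\Phi\ge0$. By Lemma \ref{lem:phi}(3),
\[
|\Phi_\delta-\Phi|\le c\eta,\qquad\delta^2|\nabla_v\Phi_\delta|\le c\eta .
\]
Consider $w=\pm f-\Phi_\delta-a_4\eta$. It satisfies
\[
\cL w=\ddiv\big((A-A_0)\nabla_v\Phi_\delta\big)+B\cdot\nabla_v\Phi_\delta\pm F-\cL_0\Phi_\delta=\ddiv G+H,
\]
with $|G|\le c\eta$ and $H\le c\eta$. On $\gamma_-\cap\cQ_1$ we have $w-\alpha\cR w\le c\eta-(1-\alpha)a_4\eta$. For large $a_4$ this is nonpositive, and also $w\le0$ in $\cH_1\setminus\cH_{1/2}$. Lemma \ref{lem:max} gives $w\le c\eta$. Hence $|f|\le\Phi+c\eta$ in $\cH_1$. Since $\ell\le3\theta^2$ in $\cH_\theta$, the claim follows.
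\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graz}]
We may assume that the sum of the three norms is $1$. The boundary condition gives $|g|\le c$. It is unaffected if we subtract the same constant from $f$ and $g$. So we may assume $|f|\le c$ and $|g(z)|\le\|z\|^\mu$.

\emph{The optimal exponent.} Let $A_0=A(0)$, and fix $\theta\in(0,1)$ with $c_1\theta^{2-\lambda}\le\frac12$. The functions $f_k=\theta^{-k\lambda}f\circ S_{\theta^k}$ satisfy the assumptions of Lemma \ref{lem:impr} with $\delta_k^2=\theta^{k\eps}$. Since $\phi_0$ is homogeneous of degree $\lambda$, induction gives $|f_k|\le M_k\phi_0+E_k$ in $\cH_1$, where $M_0=0$, $E_0=c$, and
\[
M_{k+1}=M_k+c_1E_k,\qquad E_{k+1}=\tfrac12E_k+c_1\theta^{-\lambda}(1+M_k+E_k)\delta_k^\lambda .
\]
Then $T_k=1+M_k+2c_1E_k$ satisfies $T_{k+1}\le(1+c\delta_k^\lambda)T_k$. As $\sum_k\delta_k^\lambda<\infty$, the sequence $T_k$ is bounded. This means $\sup_{\cH_r}|f|\le cr^\lambda$.

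\emph{Measurable coefficients.} Let $m=\sup_{\cH_1}|f|$, and let $u$ be the extension of $(\pm f-\sup|g|)_+$ from Lemma \ref{lem:ext}. Then $m-u$ is a nonnegative supersolution in $\cQ_1$, and it is at least $(1-\alpha)m$ in $\{x_n<0\}$. Let $\theta=\frac1{160}$. We apply Proposition \ref{prop:int}(2) in $\cQ^-_{1/2}(\theta^2,0,0)$. Half of the past cylinder lies in $\{x_n<0\}$, and the future cylinder contains $\cQ_\theta$. Hence, for some $\sigma=\sigma(n,\Lambda,\alpha)\in(0,1)$,
\[
\sup_{\cH_\theta}|f|\le(1-\sigma)\sup_{\cH_1}|f|+\sup_{\gamma_-\cap\cQ_1}|g|+\|F\|_{L^\infty(\cH_1)} .
\]
After rescaling, $m_k=\sup_{\cH_{\theta^k}}|f|$ satisfies $m_{k+1}\le(1-\sigma)m_k+2\theta^{k\mu}$. So $m_k\le c\theta^{k\beta}$ for some $\beta\in(0,\mu)$.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Theorem \ref{thm:rough} and Theorem \ref{thm:main}(ii)]
Let $\beta$ be as in Proposition \ref{prop:graz}, with $\beta=\lambda$ in case (a). Note that $\beta<\mu<\beta_0$. We claim that in each chart
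\begin{equation}\label{eq:osc}
\osc_{\cH_r(z_0)}f\le\cE(v_0)\,r^\beta\qquad\text{whenever }x_{0,n}\ge0,\ r\le r_*(v_0).
\end{equation}
Write $s=s(z_0)$ and $r_*=r_*(v_0)$. The quantities $|f|$, $|F|$, and $[g]_{C^\mu}$ are at most $\cE(v_0)$ in all cylinders below, by Proposition \ref{prop:bdd} and Lemma \ref{lem:flux}. In particular, \eqref{eq:osc} is trivial if $r$ is comparable to $r_*$. If $s\ge r_*/8$, it follows from Proposition \ref{prop:away} with $R=r_*/32$.

Let $s<r_*/8$ and $\bar z=(t_0,x_0',0,v_0',0)\in\gamma_0$. Then $d(\bar z,z_0)=s$. Translation by $\bar z$ preserves the half-space and commutes with $\cR$. So Proposition \ref{prop:graz}, rescaled to $\cQ_{r_*}(\bar z)$, gives
\[
\osc_{\cH_r(\bar z)}f\le\cE(v_0)\,r^\beta\qquad(r\le r_*).
\]
Since $\cH_r(z_0)\subset\cH_{r+s}(\bar z)$, this proves \eqref{eq:osc} for $r\ge c_0^2s/4$. For smaller $r$, let $k=\inf_{\cH_{2s}(\bar z)}f$. We apply Proposition \ref{prop:away} with $R=s/4$ to $f-k$ and $g-k$. Here $U^+\subset\cH_{2s}(\bar z)$, so that $|f-k|\le\cE(v_0)s^\beta$ in $U^+$, and \eqref{eq:osc} follows again.

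Finally, we cover $[t_0,t_1]\times\overline\Omega$ by finitely many charts. Changing coordinates costs only powers of $\jv$. Thus $f$ has a continuous representative with $|f(z)-f(\tilde z)|\le\cE(v)d(z,\tilde z)^\beta$ whenever $d(z,\tilde z)$ is below a small multiple of a fixed negative power of $\jv$. For all other pairs of points, we use $|f|\le\cE(v)$.
\end{proof}

\section{Smoothness away from the grazing set}\label{sec:smooth}

In this section we work under the assumptions of Theorem \ref{thm:main}. By interpolation, all derivatives of $F$ and $\cM$ in $(t,x')$ have fast decay. Constants may now depend on $f$ and $F$. The main point is the following.

\begin{proposition}\label{prop:smooth}
The flux $\rho_f$ in \eqref{eq:flat} is a smooth function of $(t,x')$.
\end{proposition}

For compact $D\subset\cO$ we write $\|u\|_{D,q}=\|\jv^qu\|_{L^2(D^+\times\R^n)}$. We use the same symbol for the corresponding norms of functions on $\gamma_-$ and of functions of $(t,x')$. We denote by $\tau_h$ the translation by $h$ in $(t,x')$, and set $\delta_h=\tau_h-1$. We need an energy estimate and a gain of regularity.

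\begin{lemma}\label{lem:energy}
Suppose that $\jv^qu$ and $\jv^qg_0$ are bounded for all $q$, and that
\[
\cL u=\ddiv G+H\quad\text{in }\cO^+\times\R^n,\qquad u=\alpha\cR u+(1-\alpha)(\cM\rho_u+g_0)\quad\text{on }\gamma_- .
\]
If $q\ge n$ and $D$ lies in the interior of $D'$, then
\[
\|\nabla_vu\|_{D,q}+\|\rho_u\|_{D,0}\le c\big(\|u\|_{D',q+N+1}+\|G\|_{D',q+1}+\|H\|_{D',q+1}+\|g_0\|_{D',q+1}\big),
\]
with $c$ independent of $u,G,H,g_0$.
\end{lemma}

\begin{proof}
Let $\chi(t,x)$ be a cutoff supported in $D'$ and equal to $1$ on $D$. For $L\ge1$, let
\[
\psi=\chi^2\jv^{2q}\big(1+L(v_n)_-\big).
\]
Then $|\nabla_v\psi|\le c_L\psi$ and $|Y\psi|\le c_L\jv^{2q+2}$. Since $u$ is bounded, we may use \eqref{eq:green} with $\varphi(u)=u^2$. Together with Young's inequality, it gives
\[
\frac1\Lambda\int\psi|\nabla_vu|^2-\int_{\{x_n=0\}}\psi u^2v_n\le c_L\big(\|u\|^2_{D',q+N+1}+\|G\|^2_{D',q+1}+\|H\|^2_{D',q+1}\big).
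\]
To justify this, multiply $\psi$ by the square of a cutoff to $\{|v|\le j\}$ and let $j\to\infty$. The boundary term converges by the decay of $u$.

On $\gamma_-$, convexity gives $u^2\le(\cR u)^2+(\cM\rho_u+g_0)^2$. The contribution of $(\cR u)^2$ cancels against the part of the integral over $\gamma_+$ that does not contain $L$. Therefore
\[
-\int_{\{x_n=0\}}\psi u^2v_n\ge L\int_{\gamma_+}\chi^2\jv^{2q}u^2v_n^2-c\int\chi^2\rho_u^2-c\|g_0\|^2_{D',q+1},
\]
with $c$ independent of $L$. Since $2q>n$, the Cauchy-Schwarz inequality gives $\rho_u^2\le c\int_{\{v_n<0\}}\jv^{2q}u^2v_n^2\,dv$. It remains to choose $L$ large.
\end{proof}

The next lemma is a crude form of the averaging estimates in \cite{GLPS88,Bou02}. Any positive exponent would do.

\begin{lemma}\label{lem:gain}
Let $Yu=\ddiv G+H$ in $\{x_n>0\}$, where $u$ has bounded support in $(t,x)$. If $\jv u,\jv\nabla_vu,\jv G,\jv H$ have norm at most $1$ in $L^2(\{x_n>0\})$, then $\|\delta_hu\|_{L^2(\{x_n>0\})}\le c|h|^{1/84}$ for $|h|\le1$.
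\end{lemma}

\begin{proof}
Suppose first that the equation holds in the whole space. The Fourier transform in $(t,x)$ gives $i\sigma\hat u=\ddiv\hat G+\hat H$, where $\sigma=\tau+v\cdot\xi$. Fix $(\tau,\xi)$ with large norm $k$, and put
\[
I=\int\jv^2|\hat u|^2+|\nabla_v\hat u|^2+|\hat G|^2+|\hat H|^2\,dv .
\]
The multiplier $\sigma/(k^{4/3}+\sigma^2)$ and its $v$-gradient are bounded by $k^{-1/3}$. Testing with its product with $\bar{\hat u}$, we get $\int_{\{|\sigma|\ge k^{2/3}\}}|\hat u|^2\,dv\le ck^{-1/3}I$.

Now consider the set $\{|\sigma|<k^{2/3}\}$. If $|\xi|\ge k^{5/6}$, it is a slab of width at most $2k^{-1/6}$, and we use the embedding $H^1(\R)\subset L^\infty(\R)$ across the slab. If $|\xi|<k^{5/6}$, it is contained in $\{|v|\ge\frac12k^{1/6}\}$, and we use the weight. Altogether, $\int|\hat u|^2\,dv\le ck^{-1/6}I$. By Plancherel's theorem,
\[
\|\delta_hu\|_{L^2}\le c|h|^{1/12}\big(\|\jv u\|_{L^2}+\|\nabla_vu\|_{L^2}+\|G\|_{L^2}+\|H\|_{L^2}\big).
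\]

In the half-space, we apply this to $\chi(x_n/a)u$, where $\chi$ vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. The resulting bound is $c|h|^{1/12}/a$. For the remaining layer, we use \eqref{eq:trace} where $|v_n|\ge a^{1/3}$, and the one-dimensional embedding where $|v_n|<a^{1/3}$. This gives $\int_{\{0<x_n<a\}}u^2\le ca^{1/3}$. Hence $\|\delta_hu\|_{L^2}\le c(|h|^{1/12}/a+a^{1/6})$, and we take $a=|h|^{1/14}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\vartheta=\frac1{84}$. We write $u_h=O(|h|^a)$ if, for all $D$ and $q$, there is $c$ such that $\|u_h\|_{D,q}\le c|h|^a$ for all small $h$. We show by induction on $m$ that
\begin{equation}\label{eq:ind}
\delta_h^mf,\ \ \nabla_v\delta_h^mf,\ \ \delta_h^m\rho_f=O(|h|^{m\vartheta}).
\end{equation}
For $m=0$, this follows from Proposition \ref{prop:bdd} and Lemma \ref{lem:energy}.

The operator $\delta_h$ commutes with $Y$ and $\cR$. By the Leibniz rule, $\delta_h^mf$ satisfies the assumptions of Lemma \ref{lem:energy}, on a slightly smaller set, with
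\[
\begin{pmatrix}G_m\\H_m-\delta_h^mF\\g_m\end{pmatrix}
=\sum_{j=1}^m\binom mj
\begin{pmatrix}(\delta_h^jA)\,\tau_h^j\nabla_v\delta_h^{m-j}f\\ (\delta_h^jB)\cdot\tau_h^j\nabla_v\delta_h^{m-j}f\\ (\delta_h^j\cM)\,\tau_h^j\delta_h^{m-j}\rho_f\end{pmatrix}
\]
in place of $G,H,g_0$. Assume \eqref{eq:ind} for all indices below $m$. The differences $\delta_h^j$ of the data carry a factor $|h|^j$, so $G_i,H_i,g_i=O(|h|^{i\vartheta})$ for all $i\le m$. Now apply Lemma \ref{lem:gain} to $\chi(t,x)\,\delta_h^{m-1}f$, with a cutoff $\chi$, writing the diffusion and drift terms as sources. We obtain
\[
\delta_h^mf=O\big(|h|^\vartheta|h|^{(m-1)\vartheta}\big).
\]
Lemma \ref{lem:energy} then gives the other two bounds in \eqref{eq:ind}.

Let $\chi(t,x')$ be a cutoff. By \eqref{eq:ind} and the Leibniz rule, $\|\delta_h^m(\chi\rho_f)\|_{L^2}\le c_m|h|^{m\vartheta}$. Taking $h=2^{-j}e_i$, we find that the $L^2$ norm of $\widehat{\chi\rho_f}$ on $\{2^j\le|\xi_i|\le2^{j+1}\}$ is at most $c_m2^{-jm\vartheta}$. Since $m$ is arbitrary, $\chi\rho_f$ is smooth.
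\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
In the interior, $f$ is smooth by Proposition \ref{prop:int}(4). Near a point of $\gamma_+$, the change of variables in Lemma \ref{lem:away} produces an equation with smooth data in $\cQ_{1/2}\cap\{t<0\}$. Proposition \ref{prop:int}(4) bounds all derivatives uniformly up to $\{t=0\}$. So $f$ is smooth up to $\gamma_+$.

Together with Proposition \ref{prop:smooth}, this shows that the trace $\alpha\cR f+(1-\alpha)\cM\rho_f$ of $f$ on $\gamma_-$ is smooth. Near a point of $\gamma_-$ we have $v_n\ne0$. The equation can therefore be solved for $\partial_{x_n}f$, and it determines a formal power series in $x_n$ starting with this trace. By Borel's lemma, there is a smooth function $f_1$ that has the same trace as $f$ and for which $F-\cL f_1$ vanishes to infinite order on $\{x_n=0\}$. Extend $A$ and $B$ smoothly across the boundary. By \eqref{eq:green}, the function $u=(f-f_1)1_{\{x_n>0\}}$ solves
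\[
\cL u=(F-\cL f_1)1_{\{x_n>0\}}
\]
in a full neighborhood of the point. The right-hand side is smooth, so $u$ is smooth by Proposition \ref{prop:int}(4). Hence $f$ is smooth up to $\gamma_-$.
\end{proof}

\begin{thebibliography}{GHJO20}

\bibitem[Bou02]{Bou02} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).

\bibitem[Bur16]{Bur16} T. W. Burkhardt, \emph{First passage of a randomly accelerated particle}, arXiv:1603.07017.

\bibitem[Caf89]{Caf89} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989).

\bibitem[CM24]{CM24} K. Carrapatoso and S. Mischler, \emph{The kinetic Fokker-Planck equation in a domain: ultracontractivity, hypocoercivity and long-time asymptotic behavior}, arXiv:2406.10112.

\bibitem[DGL01]{DGL01} G. De Smedt, C. Godr\`eche, and J. M. Luck, \emph{Partial survival and inelastic collapse for a randomly accelerated particle}, Europhys. Lett. 53 (2001).

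\bibitem[DGY22]{DGY22} H. Dong, Y. Guo, and T. Yastrzhembskiy, \emph{Kinetic Fokker-Planck and Landau equations with specular reflection boundary condition}, Kinet. Relat. Models 15 (2022).

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[GHJO20]{GHJO20} Y. Guo, H. J. Hwang, J. W. Jang, and Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020).

\bibitem[GIMV19]{GIMV19} F. Golse, C. Imbert, C. Mouhot, and A. Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

\bibitem[GJW99]{GJW99} P. Groeneboom, G. Jongbloed, and J. Wellner, \emph{Integrated Brownian motion, conditioned to be positive}, Ann. Probab. 27 (1999).

\bibitem[GLPS88]{GLPS88} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).

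\bibitem[GM22]{GM22} J. Guerand and C. Mouhot, \emph{Quantitative De Giorgi methods in kinetic theory}, J. \'Ec. polytech. Math. 9 (2022). Numbering as in arXiv:2103.09646.

\bibitem[HJV14]{HJV14} H. J. Hwang, J. Jang, and J. J. L. Vel\'azquez, \emph{The Fokker-Planck equation with absorbing boundary conditions}, Arch. Ration. Mech. Anal. 214 (2014).

\bibitem[H\"or67]{Hor67} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967).

\bibitem[KW26a]{KW26a} K. Kim and M. Weidner, \emph{Sharp regularity near the grazing set for kinetic Fokker-Planck equations}, arXiv:2603.04121.

\bibitem[KW26b]{KW26b} K. Kim and M. Weidner, \emph{Kinetic Fokker-Planck equations with Maxwell boundary conditions}, arXiv:2607.20076.

\bibitem[Loh23]{Loh23} A. Loher, \emph{Quantitative Schauder estimates for hypoelliptic equations}, arXiv:2305.00463.

\bibitem[PP04]{PP04} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004).

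\bibitem[RW25]{RW25} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for kinetic Fokker-Planck equations in domains}, arXiv:2505.11943.

\bibitem[Sil22]{Sil22} L. Silvestre, \emph{H\"older estimates for kinetic Fokker-Planck equations up to the boundary}, Ars Inven. Anal. (2022), Paper No. 6.

\bibitem[Zhu24]{Zhu24} Y. Zhu, \emph{Regularity of kinetic Fokker-Planck equations in bounded domains}, arXiv:2206.04536.

\bibitem[Zhu25]{Zhu25} Y. Zhu, \emph{Sharp boundary regularity properties for hypoelliptic kinetic equations}, arXiv:2509.02536.

\end{thebibliography}

\end{document}
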